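# A short proof of the compression criterion for the one-dimensional relativistic Euler equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Athanasiou and Zhu proved that large $C^1$ data for the $(1+1)$-dimensional relativistic Euler equations have a global $C^1$ solution if and only if both Riemann invariants are initially nondecreasing. The main step of their proof is an algebraic-in-time lower bound on the density. We give a short proof without that step. A compressive characteristic that survives for a long time spends most of that time near vacuum, so its average speed is close to the vacuum speed. As for Burgers' equation, two such characteristics must then cross. The proof treats all adiabatic exponents at once and covers general convex pressure laws.

## 1. The theorem

We study

$$
\partial_t\frac{\rho+Pu^2}{1-u^2}+\partial_x\frac{(\rho+P)u}{1-u^2}=0,\qquad
\partial_t\frac{(\rho+P)u}{1-u^2}+\partial_x\Big(\frac{(\rho+P)u^2}{1-u^2}+P\Big)=0. \tag{1}
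$$

The speed of light is $1$. A general value $c$ reduces to this one on replacing $(t,u,P)$ by $(ct,u/c,P/c^2)$. A *solution* on $[0,T)\times\mathbb R$ is a $C^1$ pair $(\rho,u)$, with $\rho>0$ and $|u|<1$, that satisfies (1) pointwise. No bounds at spatial infinity are imposed.

We assume that the pressure $P\in C^2(0,\infty)$ satisfies

$$
P(0+)=0,\qquad P'>0,\qquad P''\ge0,\qquad s(\rho):=\int_0^\rho\frac{\sqrt{P'(r)}}{r+P(r)}\,dr<\infty. \tag{P}
$$

The sound speed $\sigma=\sqrt{P'}$ is nondecreasing. Also $\sigma(0+)=0$, since otherwise the integrand would exceed a positive multiple of $1/r$ near $0$. Hence $\sigma<1$ exactly on an interval $(0,\rho_*)$. Put $s_*=s(\rho_*-)\in(0,\infty]$. Every polytropic law $P=k^2\rho^\gamma$ with $\gamma>1$ satisfies (P), and has $s_*=\frac{2\sqrt\gamma}{\gamma-1}\arctan\gamma^{-1/2}$.

The rapidity and the Riemann invariants are

$$
\varphi=\operatorname{artanh}u,\qquad w=\varphi+s(\rho),\qquad z=\varphi-s(\rho).
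$$

We consider initial data with

$$
\rho_0,u_0\in C^1(\mathbb R),\qquad \rho_0>0,\qquad |u_0|<1,\qquad \sup w_0-\inf z_0<2s_*. \tag{A}
$$

Since $z_0<w_0$, both $w_0$ and $z_0$ are bounded.

**Theorem.** *Assume (P) and (A). The Cauchy problem for (1) has a solution on $[0,\infty)\times\mathbb R$ if and only if*

$$
w_0'(x)\ge0\quad\text{and}\quad z_0'(x)\ge0\qquad\text{for all }x\in\mathbb R.
$$

*When it exists, the solution is unique.*

### Previous results

Athanasiou and Zhu [2, Theorem 3.1] proved this for $P=k^2\rho^\gamma$, $\gamma>1$. Their hypotheses are (A) together with

$$
\inf\rho_0>0,\qquad \sup\big(|w_0'|+|z_0'|\big)<\infty. \tag{B}
$$

Their Theorem 3.2 treats general convex laws under an additional inequality involving $P'''$ (their Assumption 3). Athanasiou, Bayles-Rea and Zhu [1, Theorem 2.1] removed the hypothesis $\inf\rho_0>0$ for polytropic laws. Global existence for data without compression goes back to Ruan and Zhu [10]. The Newtonian counterparts are due to Chen, Pan and Zhu [5] and, with far-field vacuum, to Chen, Chen and Zhu [4].

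These proofs of breakdown start from Lax's Riccati equation [8], whose coefficient vanishes at vacuum when $1<\gamma<3$. They use a time-dependent lower bound on the density to show that the coefficient nevertheless has a divergent time integral. In [2] this takes four steps:

1. Compute both of Lax's integrating factors explicitly.
2. Separate the cases $\gamma\ge3$ and $1<\gamma<3$.
3. Bound the weighted gradient of the opposite family.
4. Derive a chain of differential inequalities for auxiliary quantities, ending in $\rho\gtrsim(1+t)^{-4/(3-\gamma)}$.

### What is new

The new contribution is the proof of breakdown in Section 3, which needs none of these four steps. It compares two characteristics of the same family, and it uses only that Lax's coefficient is **positive and continuous away from vacuum**. The rate at which the coefficient degenerates plays no role. We neither use nor recover the algebraic density bound.

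As a by-product, hypothesis (B) and the condition on $P'''$ are unnecessary. The theorem above therefore contains Theorems 3.1 and 3.2 of [2] and Theorem 2.1 of [1].

The remaining ideas are known. The integrating factor is Lax's [8], and the final crossing argument is the classical one for Burgers' equation. Global existence is proved in Section 4 by a maximum principle for the gradients, in the spirit of G. Chen's invariant regions for the Newtonian equations [3].

Apart from elementary ODE theory, we quote only the classical local existence theorem ([6], [7], [9, Theorem 4.1, p. 66]), on which the earlier proofs also rely.

**Local existence.** *Let $\mu<\lambda$ be $C^1$ functions on an open set $\Omega\subset\mathbb R^2$. For each compact $Q\subset\Omega$ and each $M\geq 0$ there is $\tau>0$ with the following property. For all $C^1$ data $(w_0,z_0):\mathbb R\to Q$ with $|w_0'|,|z_0'|\le M$, the system*

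$$
w_t+\lambda(w,z)\,w_x=0,\qquad z_t+\mu(w,z)\,z_x=0 \tag{2}
$$

*has a $C^1$ solution $(w,z):[0,\tau]\times\mathbb R\to\Omega$.*

## 2. Standard preliminaries

### Diagonal form

Let $U=\cosh\varphi\,\partial_t+\sinh\varphi\,\partial_x$ and $N=\sinh\varphi\,\partial_t+\cosh\varphi\,\partial_x$. Combining the equations (1) with coefficients $(\cosh\varphi,-\sinh\varphi)$ and $(-\sinh\varphi,\cosh\varphi)$ gives the equivalent pair

$$
U\rho+(\rho+P)N\varphi=0,\qquad(\rho+P)U\varphi+NP=0.
$$

These say that $Us+\sigma N\varphi=0$ and $U\varphi+\sigma Ns=0$, or equivalently that $(U+\sigma N)w=0$ and $(U-\sigma N)z=0$.

The states with $\sigma<1$ correspond diffeomorphically to the points of

$$
\Omega=\{(w,z):0<w-z<2s_*\}.
$$

For these states write $\sigma=\tanh a(s)$, so that $a\in C^1(0,s_*)$, $a>0$, $a'\ge0$ and $a(0+)=0$. On $\Omega$, system (1) is then equivalent to (2) with

$$
\lambda=\frac{u+\sigma}{1+u\sigma}=\tanh\big(\varphi+a(s)\big),\qquad
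\mu=\frac{u-\sigma}{1-u\sigma}=\tanh\big(\varphi-a(s)\big),
$$

where $\varphi=\frac{w+z}2$ and $s=\frac{w-z}2$. In particular $-1<\mu<\lambda<1$. We need three further facts:

$$
\lambda_w>0\quad\text{and}\quad\lambda_w\ge|\lambda_z|, \tag{3}
$$

$$
\lambda(w,z)\to\tanh w\quad\text{as }z\uparrow w, \tag{4}
$$

$$
\lambda-\mu=2\sigma\,\frac{1-u^2}{1-u^2\sigma^2}\le2\sigma. \tag{5}
$$

Here (3) follows from $\lambda_w=\frac12(1-\lambda^2)(1+a')$ and $\lambda_z=\frac12(1-\lambda^2)(1-a')$, and (4) follows from $a(0+)=0$.

The reflection $(x,u)\mapsto(-x,-u)$ preserves (1) and (A). It replaces $(w,z)(t,x)$ by $(-z,-w)(t,-x)$, so it exchanges the two families, and it exchanges $w_x$ with $z_x$. This is what "by symmetry" means below.

### Range and uniqueness

A *trapezoid* is a compact set $\Delta=\{0\le t\le T',\ |x|\le R-t\}$ with $T'<T$. A curve of speed less than $1$, followed backward from a point of $\Delta$, stays in $\Delta$ until it reaches $t=0$.

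**Lemma 1.** *Consider solutions on $[0,T)\times\mathbb R$ whose data satisfy (A).*

*(a) Such a solution takes values in $\Omega$, with $w$ in the range of $w_0$ and $z$ in the range of $z_0$.*

*(b) Two such solutions that agree on the base of a trapezoid agree on the whole trapezoid.*

*Proof.* (a) Suppose that $\sigma\ge1$ somewhere in a trapezoid $\Delta$, and let $t_1$ be the first time this happens. By (A), $t_1>0$. In $\Delta\cap\{t<t_1\}$ the system (2) holds, so $w$ and $z$ are constant along their characteristics, which run back to $t=0$. Hence $2s=w-z\le\sup w_0-\inf z_0<2s_*$ there. By continuity the same bound holds at time $t_1$, a contradiction. Thus $\sigma<1$ everywhere, and following characteristics backward gives the claim about the ranges.

(b) Mark the second solution with tildes. Then

$$
(\partial_t+\lambda\partial_x)(w-\tilde w)=(\tilde\lambda-\lambda)\tilde w_x,\qquad
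(\partial_t+\mu\partial_x)(z-\tilde z)=(\tilde\mu-\mu)\tilde z_x.
$$

Let $E(t)$ be the maximum of $|w-\tilde w|+|z-\tilde z|$ over the section of the trapezoid at time $t$. By compactness, both right-hand sides are bounded in absolute value by $CE(t)$. Integration along characteristics gives $E(t)\le2C\int_0^tE$, so $E=0$ by Gronwall's inequality. ∎

Part (b) proves the uniqueness assertion of the theorem.

### The characteristic flow

Define $X(t,y)$ by $X_t=\lambda\big(w(t,X),z(t,X)\big)$ and $X(0,y)=y$. The speed is a bounded $C^1$ function of $(t,x)$. So for each $t<T$ the map $y\mapsto X(t,y)$ is an increasing $C^1$ diffeomorphism of $\mathbb R$, with $J:=X_y>0$.

A dot will denote the derivative along these curves. The variational equation, the $y$-derivative of $w(t,X(t,y))=w_0(y)$, and the second equation of (2) give, respectively,

$$
\dot J=(\lambda_ww_x+\lambda_zz_x)J,\qquad w_xJ=w_0'(y),\qquad \dot z=(\lambda-\mu)z_x. \tag{6}
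$$

No second derivatives of the solution are involved.

## 3. Compression forces breakdown

The following lemma replaces the lower bound on the density. It says that a compressive characteristic travels, on average, at the vacuum speed (4).

**Lemma 2.** *Suppose $w_0'(y)<0$, and let $\varepsilon>0$. There is a constant $C(y,\varepsilon)$, independent of $T$, such that any solution on $[0,T)\times\mathbb R$ with the given data satisfies*

$$
\big|X(t,y)-y-t\tanh w_0(y)\big|\le\varepsilon t+C(y,\varepsilon)\qquad(0\le t<T).
$$

*Proof.* Along the characteristic, $w$ equals the constant $b=w_0(y)$. By Lemma 1(a), $Z(t)=z(t,X(t,y))$ lies in the interval $I=[\inf z_0,\,b)$. By (A), $\{b\}\times I\subset\Omega$. For $\zeta\in I$ define

$$
H(\zeta)=\exp\Big(-\int_{z_0(y)}^{\zeta}\frac{\lambda_z}{\lambda-\mu}(b,\eta)\,d\eta\Big),\qquad K(\zeta)=H(\zeta)\,\lambda_w(b,\zeta).
$$

Both functions are continuous and positive on $I$. By (6),

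$$
\dot J=w_0'(y)\,\lambda_w+\frac{\lambda_z}{\lambda-\mu}\,\dot Z\,J,
\qquad\text{so}\qquad
\frac{d}{dt}\big(H(Z)J\big)=w_0'(y)\,K(Z).
$$

The quantity $H(Z)J$ starts at $1$ and stays positive. Therefore

$$
\int_0^tK(Z(t'))\,dt'\le\frac1{|w_0'(y)|}\qquad(0\le t<T). \tag{7}
$$

By (4), $|\lambda(b,\zeta)-\tanh b|\le\varepsilon$ for all $\zeta\in I$ outside some compact subinterval of $I$. On that subinterval $K$ has a positive minimum $\kappa$, and $|\lambda(b,\zeta)-\tanh b|\le2$. Hence

$$
|\lambda(b,\zeta)-\tanh b|\le\varepsilon+\frac2\kappa K(\zeta)\qquad\text{for all }\zeta\in I.
$$

Put $\zeta=Z(t)$ and integrate in time. Since $\dot X=\lambda(b,Z)$, the bound (7) gives the claim with $C(y,\varepsilon)=2/(\kappa|w_0'(y)|)$. ∎

**Proof of the "only if" part.** Suppose that $w_0'$ or $z_0'$ is negative somewhere. By symmetry and continuity we may assume that $w_0'<0$ on an interval $[y_1,y_2]$ with $y_1<y_2$. Then

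$$
d:=\tanh w_0(y_1)-\tanh w_0(y_2)>0.
$$

Apply Lemma 2 at $y_1$ and $y_2$ with $\varepsilon=d/4$, and call the constants $C_1$ and $C_2$. Any solution on $[0,T)\times\mathbb R$ satisfies

$$
0<X(t,y_2)-X(t,y_1)\le y_2-y_1+C_1+C_2-\tfrac d2\,t\qquad(0\le t<T).
$$

Thus

$$
T\le\frac2d\,(y_2-y_1+C_1+C_2)<\infty, \tag{8}
$$

and there is no global solution. ∎

## 4. Without compression the solution is global

Let $w_0',z_0'\ge0$. In Steps 1–3 we also assume (B), say with $w_0',z_0'\le M$. Steps 1 and 2 concern an arbitrary solution on $[0,T)\times\mathbb R$ with these data.

**Step 1: $0\le w_x,z_x\le M$.** By (6), $w_x=w_0'(y)/J\ge0$, and by symmetry $z_x\ge0$. The same formula shows that $w_x$ is differentiable along its characteristic, with

$$
\frac{d}{dt}\,w_x(t,X(t,y))=-w_x(\lambda_ww_x+\lambda_zz_x).
$$

By (3), this derivative is nonpositive wherever $w_x\ge z_x$.

Fix a trapezoid $\Delta$ and $\varepsilon>0$. Choose a point where $\max(w_x,z_x)-\varepsilon t$ attains its maximum over $\Delta$. By symmetry we may assume that $w_x\ge z_x$ there. Then $w_x-\varepsilon t$ has a strictly negative derivative along the characteristic at that point. If the point had $t>0$, slightly earlier points of the characteristic would lie in $\Delta$ and give a larger value. So the maximum is attained at $t=0$, and $\max(w_x,z_x)\le M+\varepsilon t$ on $\Delta$. Since $\varepsilon$ and $\Delta$ are arbitrary, the claim follows.

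**Step 2: no vacuum in finite time.** Along $X(\cdot,y)$ we have $\dot w=0$. By (5), (6) and Step 1,

$$
\frac{\sigma\,\dot\rho}{\rho+P}=\dot s=-\tfrac12(\lambda-\mu)z_x\ge-\sigma M.
$$

By convexity $P\le\rho P'\le\rho$. Hence $\dot\rho\ge-2M\rho$, and

$$
\rho(t,x)\ge e^{-2Mt}\inf\rho_0.
$$

**Step 3: continuation.** Fix $T_0<\infty$. By Lemma 1(a) and Step 2, as long as the solution exists and $t\le T_0$, its values $(w,z)$ lie in one compact set $Q\subset\Omega$. By Step 1, $|w_x|,|z_x|\le M$. The local existence theorem can therefore be applied repeatedly, with a fixed time step, until time $T_0$ is reached. The pieces join in a $C^1$ manner, because (2) determines the time derivatives from the space derivatives. Since $T_0$ is arbitrary and solutions are unique, we obtain a global solution.

Together with Section 3, this proves the theorem under the hypotheses of [2].

**Step 4: removing (B).** For $R>0$, choose a nondecreasing $C^1$ function $\chi_R$ that equals $x$ on $[-R,R]$ and is constant on each component of $\{|x|\ge R+1\}$. The data $(\rho_0\circ\chi_R,u_0\circ\chi_R)$ satisfy (A) and (B) and have nondecreasing Riemann invariants, so they have a global solution.

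By Lemma 1(b), the solutions for $R$ and for any $R'>R$ agree on the triangle $\{t\ge0,\ |x|+t\le R\}$. These triangles exhaust $[0,\infty)\times\mathbb R$, so the solutions patch together to a global solution with data $(\rho_0,u_0)$. This completes the proof of the theorem. ∎

## 5. Two remarks

**The singularity is a blow-up of the gradient.** Suppose that (B) holds and that the data contain a compression. By local existence, uniqueness and (8), there is a maximal solution on $[0,T^*)\times\mathbb R$ with $0<T^*<\infty$. By Lemma 1(a), $w$ and $z$ stay bounded. If $w_x$ and $z_x$ were also bounded on this strip, the arguments of Steps 2 and 3 would continue the solution beyond $T^*$. Hence $|w_x|+|z_x|$ is unbounded.

**The lifespan bound does not involve the gradient of the other family.** The right-hand side of (8) depends only on $P$, on $y_2-y_1$, on $\inf z_0$, and on the values of $w_0$, $w_0'$ and $z_0$ at $y_1$ and $y_2$. In particular, however steep the rarefactions of the opposite family are, they cannot delay breakdown beyond this time.

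## References

[1] N. Athanasiou, T. Bayles-Rea and S. Zhu, *Development of singularities in the relativistic Euler equations*, Trans. Amer. Math. Soc. 376 (2023); arXiv:2106.07467.

[2] N. Athanasiou and S. Zhu, *Formation of singularities for the relativistic Euler equations*, J. Differential Equations 284 (2021); arXiv:1903.03355. Theorem numbers for [1] and [2] refer to the arXiv versions.

[3] G. Chen, *Optimal time-dependent lower bound on density for classical solutions of 1-D compressible Euler equations*, Indiana Univ. Math. J. 66 (2017), 725–740.

[4] G. Chen, G.-Q. G. Chen and S. Zhu, *Formation of singularities and existence of global continuous solutions for the compressible Euler equations*, SIAM J. Math. Anal. 53 (2021); arXiv:1905.07758.

[5] G. Chen, R. Pan and S. Zhu, *Singularity formation for the compressible Euler equations*, SIAM J. Math. Anal. 49 (2017), 2591–2614.

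[6] A. Douglis, *Some existence theorems for hyperbolic systems of partial differential equations in two independent variables*, Comm. Pure Appl. Math. 5 (1952), 119–154.

[7] P. Hartman and A. Wintner, *On hyperbolic partial differential equations*, Amer. J. Math. 74 (1952), 834–864.

[8] P. D. Lax, *Development of singularities of solutions of nonlinear hyperbolic partial differential equations*, J. Math. Phys. 5 (1964), 611–613.

[9] T.-T. Li and W.-C. Yu, *Boundary Value Problems for Quasilinear Hyperbolic Systems*, Duke University Mathematics Series V, 1985.

[10] L. Ruan and C. Zhu, *Existence of global smooth solution to the relativistic Euler equations*, Nonlinear Anal. 60 (2005), 993–1001.
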